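\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}

\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Idd}{Id}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}

\title[On the degree of caustics of surfaces]
{On the degree of caustics by reflection of surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{caustic, degree, envelope, base point, intersection number}

\begin{document}

\begin{abstract}
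Josse and P\`ene showed that the caustic by reflection of a generic surface of
degree $d$ in $\PP^3$, lit from a generic point, has degree $d(d-1)(8d-7)$ when
counted with multiplicity. We give a short and self-contained proof. The equation
of the envelope is the characteristic polynomial of a $2\times2$ matrix. The degree
is the product of three divisors on a $\PP^1$-bundle over the mirror, minus the
number of base points.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a mirror $\Z=V(F)\subset\PP^3$, where $F\in\CC[x,y,z,t]$ is homogeneous of
degree $d$, and a light source $S\in\PP^3$. The ray from $S$ that hits the mirror at
$m$ leaves it along a line $\mathcal R_m$. These lines envelop an algebraic set
$\Sigma_S(\Z)$, the {\bf caustic by reflection}. Its {\bf degree with multiplicity}
$\mdeg\Sigma_S(\Z)$ counts each two-dimensional component as many times as it is
covered (see Definition \ref{defcaustic}).

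For plane curves, the degree and the class of the caustic were determined by Josse
and P\`ene \cite{JP1,JP2,JP3}; see also Catanese \cite{Catanese}. For surfaces, Josse
and P\`ene obtained the following result \cite[Theorem 1]{JP}.

\begin{thm}\label{main}
If $\Z\subset\PP^3$ is a generic surface of degree $d\ge1$ and $S$ is a generic point
of $\PP^3$, then
$$\mdeg\Sigma_S(\Z)=d(d-1)(8d-7).$$
\end{thm}

Theirs is the only earlier proof that we know. They expand a $5\times5$ Jacobian
determinant to write the caustic as the image of a double covering $\hat Z$ of $\Z$
under a rational map $\Phi$. They then return to $\PP^3$ and intersect $\Z$ with an
auxiliary ``reflected polar curve''. This curve has three equations, and its degree is
found by removing a double residual curve from a complete intersection.

We keep their objects $\hat Z$ and $\Phi$ and their plan of subtracting the base
points, but we use none of their results. The Jacobian is replaced by the trace and
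the determinant of an endomorphism of the tangent plane; our formula \eqref{M} for it
is a form of the classical mirror equations of geometrical optics. The polar curve is
not needed at all. We stay on the $\PP^1$-bundle that contains $\hat Z$, where the
intersection number takes two lines to compute. We also obtain the precise version of
Theorem \ref{main} given in \cite[Section 8]{JP}, with one hypothesis fewer
(Theorem \ref{precise}), and we check that its hypotheses hold generically.

Computing on a projective bundle is the usual method for focal loci: see Trifogli
\cite{Trifogli}, Catanese and Trifogli \cite{CT}, Arrondo, Bertolini and Turrini
\cite{ABT}, and Piene \cite{Piene}. Their formulas do not apply here as they stand,
because the reflected line is undefined at some points of $\Z$, and because the
definition of the caustic leaves out a factor $F_x^2+F_y^2+F_z^2$ of the Jacobian.
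Apart from B\'ezout's theorem and intersection numbers of divisors, we need only the
following case of {\bf Kleiman's theorem} \cite{Kleiman}.
\begin{quote}
Let $f:V\to\PP^3$ be a morphism from a smooth complex variety and let $C\subset\PP^3$
be a smooth subvariety of codimension $c$. For generic $g\in GL_4(\CC)$, the scheme
$f^{-1}(gC)$ is empty or smooth of codimension $c$ in $V$.
\end{quote}

In Section \ref{envelope} we find the equation of the envelope. Section \ref{covering}
introduces $\hat Z$ and $\Phi$, and Section \ref{base} treats the base points. We
compute the intersection number in Section \ref{degree} and conclude in Section
\ref{proofmain}.

\section{Reflected lines and their envelope}\label{envelope}
The plane at infinity is $\mathcal H^\infty=V(t)$, and the {\bf umbilical curve} is
$\mathcal C_\infty=V(t,x^2+y^2+z^2)$. Until the proof of Theorem \ref{main}, we assume
that $F$ is irreducible of degree $d\ge2$ and that $S\notin\mathcal H^\infty$. After a
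translation, $S$ has coordinates $\bfS=(0,0,0,1)$.

We identify $\CC^3$ with $\{t=0\}\subset\CC^4$ and write $v\cdot w$ for its standard
bilinear form. For a point $m$ with coordinates $\bfm=(x,y,z,t)$, set
$$p=(x,y,z),\quad n=(F_x,F_y,F_z),\quad \Delta=F_t,\quad Q=n\cdot n,\quad N=p\cdot p.$$
(In \cite{JP} the last three are written $\Delta_{\bfS}F$, $Q(\nabla F)$ and
$N_{\bfS}$.) Let $\hess$ be the Hessian bilinear form of $F$ at $\bfm$, and $H_F$ its
determinant. The mirror image of $S$ in the tangent plane at $m\in\Z$ has coordinates
$$\bsig=Q\,\bfS-2\Delta\,n,$$
and the {\bf reflected line} $\mathcal R_m$ is spanned by $\bfm$ and $\bsig$. On $\Z$,
Euler's identity and the definition of $\bsig$ give
\begin{equation}\label{euler}
p\cdot n=-t\Delta,\qquad \hess(\bfm,\cdot)=(d-1)DF,\qquad DF(\bsig)=-\Delta Q.
\end{equation}

A point $\lambda_0\bfm+\lambda_1\bsig$ of $\mathcal R_m$ is a {\bf ramification point}
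if the differential of $(m,\lambda_0,\lambda_1)\mapsto\lambda_0\bfm+\lambda_1\bsig$
is not surjective there, with $m$ moving in the affine part $t=1$ of $\Z$. These points
sweep out the envelope. We recover the equation found for them in \cite[Section 3]{JP}.

\begin{prop}\label{focal}
Let $m\in\Z$ with $t\Delta Q\ne0$. The ramification points on $\mathcal R_m$ are the
zeros of $R:=\alpha\lambda_0^2+\beta\lambda_0\lambda_1+\gamma\lambda_1^2$, where
$$\alpha=\Delta,\qquad
\beta=-2\hess(\bfS,\bsig)-2\Delta^2(F_{xx}+F_{yy}+F_{zz}),\qquad
\gamma=-\frac{4\Delta NH_F}{(d-1)^2}.$$
\end{prop}

\begin{proof}
Take $t=1$. Let $T=n^\perp\subset\CC^3$ be the tangent space, and let
$u=p+(\Delta/Q)n$ be the orthogonal projection of $p$ on $T$. Then
\begin{equation}\label{u}
Qu-\Delta n=Q(\bfm-\bfS),\qquad Qu+\Delta n=Q\bfm-\bsig,\qquad
\Delta^2+Q\,u\cdot u=QN.
\end{equation}
By \eqref{euler}, $\CC^4=T\oplus\langle\bfm,\bsig\rangle$. For $v\in T$, let $Mv$ be
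the component in $T$ of the derivative of $\bsig$ along $v$. The ramification points
are given by $\det(\lambda_0\Idd+\lambda_1M)=0$, so we must show that
$\Delta\det M=\gamma$ and $\Delta\tr M=\beta$.

Define $L:T\to T$ by $Lv\cdot w=\hess(v,w)$ for $v,w\in T$. Differentiating along $v$,
we have $n'=Lv+cn$ for some scalar $c$. Hence $Q'=2cQ$ and
$\Delta'=-p\cdot n'=c\Delta-u\cdot Lv$, so that
$\bsig'=2c\,\bsig+2(u\cdot Lv)n-2\Delta Lv$. By \eqref{u},
$n\equiv-(Q/\Delta)u$ modulo $\langle\bfm,\bsig\rangle$. Therefore
\begin{equation}\label{M}
Mv=-2\Delta\Big(Lv+\frac{Q}{\Delta^2}(u\cdot Lv)\,u\Big).
\end{equation}

This gives $\det M=4(\Delta^2+Q\,u\cdot u)\det L=4QN\det L$. Let $(v_1,v_2)$ be an
orthonormal basis of $T$. The basis $(v_1,v_2,n,\bfm)$ of $\CC^4$ has squared
determinant $Q$, and in this basis the last row of $\hess$ is $(0,0,(d-1)Q,0)$. Thus
$QH_F=-(d-1)^2Q^2\det L$, and $\Delta\det M=\gamma$.

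Since $\tr L=F_{xx}+F_{yy}+F_{zz}-\hess(n,n)/Q$, formula \eqref{M} also gives
$$\Delta\tr M=-2\Delta^2(F_{xx}+F_{yy}+F_{zz})
-\frac2Q\hess(Qu-\Delta n,\,Qu+\Delta n).$$
By \eqref{u}, the last term is $-2\hess(\bfm-\bfS,Q\bfm-\bsig)$. It equals
$-2\hess(\bfS,\bsig)$, because $\hess(\bfm,Q\bfm-\bsig)$ and $\hess(\bfS,Q\bfm)$ are
both $(d-1)\Delta Q$ by \eqref{euler}.
\end{proof}

\section{The covering $\hat Z$ and the map $\Phi$}\label{covering}
Let $\pi:X\to\Z$ be the $\PP^1$-bundle formed by the triples
$(\bfm,\lambda_0,\lambda_1)$ with $m\in\Z$ and $(\lambda_0,\lambda_1)\ne0$, modulo
$$(\bfm,\lambda_0,\lambda_1)\sim(\mu\bfm,\mu^{2d-3}\nu\lambda_0,\nu\lambda_1),
\qquad \mu,\nu\in\CC^*.$$
The polynomials $\bsig,\alpha,\beta,\gamma$ have degrees $2d-2$, $d-1$, $3d-4$, $5d-7$.
So $R$ and $\bPhi:=\lambda_0\bfm+\lambda_1\bsig$ are homogeneous for this action. They
define a subscheme $\hat Z=V(R)$ of $X$ and a rational map
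$\Phi:\hat Z\dashrightarrow\PP^3$. The {\bf base points} are the points of $\hat Z$
where $\bPhi=0$. Images and preimages under $\Phi$ are taken away from them.

\begin{defi}[\cite{JP}]\label{defcaustic}
The caustic $\Sigma_S(\Z)$ is the Zariski closure of $\Phi(\hat Z)$. Its degree with
multiplicity is $\mdeg\Sigma_S(\Z)=\sum_j\delta_j\deg\Sigma_j$. Here the $\Sigma_j$ are
its two-dimensional components, and $\delta_j$ is the number of preimages of a generic
point of $\Sigma_j$.\footnote{In \cite{JP} this is written $\delta\deg\Sigma_S(\Z)$, and
the preimages are counted through their projections to $\Z$. The count is the same:
$\bPhi$ is injective on $\pi^{-1}(m)$ unless it contracts this fibre to $m$, and that
forces $\Delta Q=0$ at $m$.}
\end{defi}

In other words, $\mdeg\Sigma_S(\Z)$ is the number of points of $\hat Z$ that $\Phi$
sends into a generic line.

Put $\B_0=V(F,\Delta,Q)$. By B\'ezout's theorem, $\B_0$ consists of exactly
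$2d(d-1)^2$ points if and only if
\begin{equation}\label{T}
DF,\ D\Delta,\ DQ\ \text{ are linearly independent at every point of }\B_0.\tag{T}
\end{equation}

\begin{lem}\label{reduced}
If $\Z$ is smooth, $S\notin\Z$ and \eqref{T} holds, then $\hat Z$ is a reduced surface
and each of its components dominates $\Z$.
\end{lem}

\begin{proof}
Let $C$ be a component of the curve $V(F,\Delta)$. It meets $V(Q)$, so by \eqref{T} the
forms $DF$ and $D\Delta$ are independent at a generic point of $C$ and define its
tangent line there. On $C$ we have $\bsig=Q\bfS$, hence $\beta=-2Q\,D\Delta(\bfS)$, and
$Q$ has finitely many zeros. Suppose that $\beta$ vanishes on $C$. Then
$DF(\bfS)=D\Delta(\bfS)=0$ on $C$, so the generic tangent to $C$ passes through $S$. The
projection from $S$ is then constant on $C$, and $C$ is a line through $S$. This
contradicts $S\notin\Z$.

So $\alpha$ and $\beta$ have only finitely many common zeros on $\Z$. It follows that no
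component of $\hat Z$ lies over a curve, and that $\beta^2-4\alpha\gamma$ is not
identically zero on $\Z$. Hence no component is multiple.
\end{proof}

\section{Base points and their multiplicities}\label{base}
A base point has $\lambda_1\neq0$, and each fibre of $\pi$ contains at most one. Let
$\B\subset\Z$ be the set of their projections. We have $\B_0\subset\B$, since $\bsig$
and $\gamma$ vanish on $\B_0$; the base point over $m\in\B_0$ is $(\bfm,0,1)$.

\begin{lem}\label{BB0}
If $\Z$ is smooth and transverse to $\mathcal H^\infty$ and to $\mathcal C_\infty$, and
if $S\notin\Z$, then $\B=\B_0$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 2]{JP}. Let $m\in\B\setminus\B_0$. Then $\bsig\in\CC\bfm$,
so exactly one of $\Delta$ and $Q$ vanishes at $m$, by \eqref{euler}. If $\Delta=0$, then
$m=S$, which is excluded. If $Q=0$, then $n\in\CC\bfm$. When $n=0$, the tangent plane at
$m$ is $\mathcal H^\infty$. When $n\ne0$, the point $m=[n]$ lies on $\mathcal C_\infty$,
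and the tangent plane contains the line $\PP(n^\perp)$ tangent to $\mathcal C_\infty$ at
$m$. Both cases contradict transversality.
\end{proof}

For a base point $b$ and linear forms $A,B$ on $\CC^4$, let $i_b$ be the intersection
number at $b$ of the three divisors $\hat Z$, $V(A\circ\bPhi)$ and $V(B\circ\bPhi)$ of
$X$.

\begin{lem}\label{simple}
Assume \eqref{T}, and let $b$ be the base point over $m\in\B_0$. Then $NH_F\ne0$ at $m$,
and $i_b=1$ for generic $A,B$.
\end{lem}

\begin{proof}
At $m$, the three linear forms
$$(d-1)DF=\hess(\bfm,\cdot),\qquad D\Delta=\hess(\bfS,\cdot),\qquad
\tfrac12DQ=\hess(n,\cdot)$$
are independent. So $\bfm,\bfS,n$ span a three-dimensional space that meets the kernel
of $\hess$ only in $0$. This space is $\ker DF$, because $F=\Delta=Q=0$ at $m$. But
$\ker DF$ contains the kernel of $\hess$, by \eqref{euler}. Hence $H_F\ne0$. Moreover,
$p$ and $n$ are independent and $p\cdot n=n\cdot n=0$. Since $\CC^3$ contains no totally
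isotropic plane, $N=p\cdot p\ne0$.

Work in an affine chart around $m$, with $\lambda_1=1$. By \eqref{T},
$(\lambda_0,\Delta,Q)$ are local coordinates on $X$ centred at $b$. As $\alpha$ and
$\beta$ vanish at $m$, the linear part of $R$ is that of $\gamma$, namely $k\Delta$ with
$k\ne0$. Also $\bPhi=\lambda_0\bfm-2\Delta n+Q\bfS$. So the Jacobian determinant of
$(R,A\circ\bPhi,B\circ\bPhi)$ at $b$ is
$\pm k\,\big(A(\bfm)B(\bfS)-A(\bfS)B(\bfm)\big)$. It is nonzero for generic $A,B$,
because $\bfm$ and $\bfS$ are independent.
\end{proof}

\section{Computation of the degree}\label{degree}
\begin{prop}\label{formula}
If $\hat Z$ is a reduced surface and $\B$ is finite, then for generic $A,B$
$$\mdeg\Sigma_S(\Z)=d(d-1)(10d-9)-\sum_b i_b,$$
where $b$ runs over the base points.
\end{prop}

\begin{proof}
The generic line $V(A,B)$ misses the image of the singular locus of $\hat Z$, which has
dimension at most $1$. By Kleiman's theorem, its preimage in the smooth part of $\hat Z$
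is finite and reduced. So $\hat Z$, $V(A\circ\bPhi)$ and $V(B\circ\bPhi)$ meet at the
base points and, transversally, at $\mdeg\Sigma_S(\Z)$ other points. If $h$ is the class
of $V(A\circ\bPhi)$ on $X$, this says that
$$h^2\cdot\hat Z=\mdeg\Sigma_S(\Z)+\sum_b i_b.$$

Let $\ell$ be the pull-back by $\pi$ of the class of a plane section of $\Z$, and let
$E=V(\lambda_0)$. The terms $A(\bfm)\lambda_0$ of $A\circ\bPhi$ and $\alpha\lambda_0^2$
of $R$ show that
$$h=\ell+E,\qquad \hat Z\sim(d-1)\ell+2E.$$
The section $E$ is a copy of $\Z$, and $h$ restricts to $(2d-2)\ell$ on it, since $\bsig$
has degree $2d-2$. Using $\ell^2E=d$ and $\ell^3=0$, we get
\begin{gather*}
h^2E=4d(d-1)^2,\qquad h^2\ell=(h^2-\ell^2)\ell=E(h+\ell)\ell=d(2d-1),\\
h^2\cdot\hat Z=d(d-1)(2d-1)+8d(d-1)^2=d(d-1)(10d-9).\qedhere
\end{gather*}
\end{proof}

\begin{rqe}
For reduced $\hat Z$, this is the general formula of \cite[Section 7]{JP}. Indeed, near a
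base point $b$ over $m$ we may take $\lambda_1=1$ and solve $A\circ\bPhi=0$ for
$\lambda_0$. Up to units, the two other equations become
$K_1=A(\bsig)B(\bfm)-A(\bfm)B(\bsig)$ and $K_2=R(\bfm,-A(\bsig),A(\bfm))$. So $i_b$ is
the number $i_m(\Z,V(K_1,K_2))$ used there. The proof of Proposition \ref{formula}
depends only on the degrees of $\bsig,\alpha,\beta,\gamma$, so it also applies to a
source at infinity.
\end{rqe}

\section{Proof of Theorem \ref{main}}\label{proofmain}
We begin with the precise version. In \cite[Section 8]{JP} it carries the further
hypothesis that $NH_F$ has no zero on $\B$. Lemma \ref{simple} shows that this is
automatic.

\begin{thm}\label{precise}
Let $\Z$ be a smooth surface of degree $d\ge2$ and let $S\notin\Z\cup\mathcal H^\infty$.
If $\B=\B_0$ and this set has exactly $2d(d-1)^2$ points, then
$\mdeg\Sigma_S(\Z)=d(d-1)(8d-7)$.
\end{thm}

\begin{proof}
Condition \eqref{T} holds. By Lemma \ref{reduced}, Proposition \ref{formula} applies, and
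by Lemma \ref{simple} every $i_b$ equals $1$. Hence
\[
\mdeg\Sigma_S(\Z)=d(d-1)(10d-9)-2d(d-1)^2=d(d-1)(8d-7).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$, all the reflected lines pass through the mirror image of $S$. The caustic is
this point, and both sides of the formula are $0$.

Let $d\ge2$. By Lemma \ref{BB0} and Theorem \ref{precise}, it is enough to show that a
generic pair $(\Z,S)$ satisfies the following conditions:
\begin{itemize}
\item[(a)] $\Z$ is smooth and transverse to $\mathcal H^\infty$ and to
$\mathcal C_\infty$, and $S\notin\Z\cup\mathcal H^\infty$;
\item[(b)] condition \eqref{T} holds, where $\Delta=DF(\bfS)$.
\end{itemize}
These conditions are Zariski open, since the triples $(\Z,S,m)$ for which one of them
fails at $m$ form a closed set and $\PP^3$ is complete. So one example suffices.

Fix $S=[0:0:0:1]$ and a smooth surface $\Z_0$ of degree $d$, and let $\Z=g\Z_0$ with
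$g\in GL_4(\CC)$ generic. Then (a) holds by Kleiman's theorem. The scheme $V(F,\Delta,Q)$
is the preimage, under the Gauss morphism $m\mapsto[DF(\bfm)]$ of $\Z$, of the smooth
conic
$$C=\{[a:b:c:0]\ :\ a^2+b^2+c^2=0\}$$
in the dual projective space. It is therefore isomorphic to the preimage of $g^{-1}C$
under the Gauss morphism of $\Z_0$. By Kleiman's theorem again, this scheme is finite and
reduced, which is (b).
\end{proof}

\end{document}
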